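\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{{\bf m}}
\newcommand{\ML}{{\bf M}_L}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Entanglement in the Higher Spin XXZ Chain]{A Short Proof of the Logarithmic Entanglement Bound for the Higher Spin XXZ Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spin-$J$ XXZ chain with anisotropy $\Delta$ and an arbitrary non-negative background potential. For $\Delta>2J$, Fischbacher and Ogunkoya proved a logarithmically corrected area law with prefactor $2\lfloor K/J\rfloor-2$ for all states in a spectral subspace below $(K+1)(1-2J/\Delta)$. We give a short and elementary proof of their theorem.

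The argument works for all $\Delta>1$ and all energies below $(K+1)(1-1/\Delta)$. It lowers the prefactor to $2K-1$ if $J=1/2$, and to the optimal value $\lfloor K/(2J)\rfloor-1$ if $J\geq1$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the entanglement entropy (EE) of low-energy states of the spin-$J$ XXZ chain, taken between the first $\ell$ sites and the remaining ones. A bound of order $\log\ell$ which does not depend on the length of the chain is called a logarithmically corrected area law.

For $J=1/2$, such a law was proved by Beaud and Warzel \cite{BW18} in the droplet regime and by Abdul-Rahman, Fischbacher and Stolz \cite{ARFS} at higher energies. Fischbacher and Ogunkoya \cite{FO} treated arbitrary $J$, and Fischbacher and Fisher \cite{FF} treated droplet states on a strip. These works all pass from a Combes--Thomas estimate to the decay of spectral projections, and then bound R\'enyi entropies by exponential sums over configurations. For higher spin, the proof in \cite{FO} also requires a classification of the minimizers of the interaction potential, a formula for the distance between configurations, and a long case analysis comparing distances in the chain and in a subchain.

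We replace these steps by the study of a single function. For a suitable $n$, let $r(\m)$ be the smallest radius such that $n$ intervals of this radius cover all edges at which the configuration $\m$ has positive interaction energy. The proof consists of the two inequalities
\[
\EE(\rho_\psi)\leq(n-1)\log\ell+C\big(1+\langle\psi,r\psi\rangle\big)
\qquad\mbox{and}\qquad
\langle\psi,r\psi\rangle\leq C\:,
\]
where $\EE(\rho_\psi)$ is the EE of $\psi$. The first holds for every normalized state and comes from counting rows and columns of a matrix. The second holds on the low-energy subspace, because one hop of a particle changes $r$ by at most one. No result of the papers above is assumed.

The new ingredient is the choice of $r$, while the tools applied to it are known. The occupation number picture is that of \cite{F,FO}, and the edges of positive energy are already counted in \cite{FO}. Lemma \ref{lemma:agmon} is a weighted energy estimate in the manner of Agmon \cite{Agmon}. The device of applying such an estimate to the vector of a spectral subspace with the largest weighted norm appears, for a different model, in work of Fang and Tong \cite{FT}. Bounding the EE through approximations of small Schmidt rank is standard in proofs of area laws \cite{AKLV,Hastings}. Another general approach bounds the EE by a thermal entropy, see for instance \cite{GA}. As we explain in Remark \ref{rem:gibbs}, it misses the droplet case of the theorem.

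The paper is arranged as follows.

In Section \ref{sec:2}, we describe the model and prove two lemmas about a general function $r$ on configurations. One bounds its expectation in low-energy states (Lemma \ref{lemma:agmon}), and the other bounds the EE by this expectation (Lemma \ref{lemma:entropy}).

In Section \ref{sec:3}, we check their hypotheses for the covering radius (Lemmas \ref{lemma:radius} and \ref{lemma:rank}) and obtain the main result (Thm.\ \ref{thm:main}). Appendix \ref{app:a}, which is not needed for the proof, shows that the prefactor is optimal for $J\geq1$.

\section{Preliminary Results}\label{sec:2}

Fix $J\in\{1/2,1,3/2,\dots\}$ and $\Delta>1$, and let $S^1,S^2,S^3$ be the spin-$J$ matrices. As in \cite{FO}, the Hamiltonian of the chain with $L\geq2$ sites is the operator
\begin{equation}
H_L=\sum_{j=1}^{L-1}\Big(J^2-S_j^3S_{j+1}^3-\frac1\Delta\big(S_j^1S_{j+1}^1+S_j^2S_{j+1}^2\big)\Big)+J(2J-S_1^3-S_L^3)
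\end{equation}
on $\bigotimes_{j=1}^L\C^{2J+1}$.

\subsection{The Hamiltonian as a Schr\"odinger-type operator}

Let $e_0,\dots,e_{2J}$ be the usual orthonormal basis of $\C^{2J+1}$, in which $S^3e_k=(J-k)e_k$ and the ladder operators $S^\pm=S^1\pm iS^2$ have non-negative entries. The product basis identifies the Hilbert space with $\ell^2(\ML)$, where $\ML$ is the set of \emph{configurations} $\m:\{1,\dots,L\}\to\{0,\dots,2J\}$. We regard $\m(j)$ as the number of particles at site $j$, and we always put $\m(0)=\m(L+1)=0$. Functions on $\ML$ are identified with the corresponding multiplication operators. Then
\begin{equation}
H_L=-\frac1{2\Delta}A+V\:,\qquad A=\sum_{j=1}^{L-1}\big(S_j^+S_{j+1}^-+S_j^-S_{j+1}^+\big)\:,
\end{equation}
where
\begin{equation}\label{eq:V}
V(\m)=\sum_{j=0}^Lv\big(\m(j),\m(j+1)\big)\:,\qquad v(a,b)=\frac{a(2J-b)+b(2J-a)}2\geq0\:.
\end{equation}
Since $V(\m)=2J\sum_j\m(j)-\sum_j\m(j)\m(j+1)$, the values of $V$ are integers. We write $\m\sim\m'$ if $\m'$ arises from $\m$ by moving one particle to a neighboring site. The matrix entries $A(\m,\m')$ are non-negative, and they vanish unless $\m\sim\m'$.

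The following relative bound is the familiar positivity of the isotropic ferromagnet.

\begin{prop}\label{prop:relative}
We have $A\leq2V$. In particular, $H_L\geq(1-1/\Delta)V\geq0$.
\end{prop}

\begin{proof}
Write ${\bf S}_j=(S^1_j,S^2_j,S^3_j)$. Two sites have total spin at most $2J$, so
\[
2\,{\bf S}_j\cdot{\bf S}_{j+1}=({\bf S}_j+{\bf S}_{j+1})^2-2J(J+1)\leq2J(2J+1)-2J(J+1)=2J^2\:.
\]
Hence $V-\frac12A=\sum_{j=1}^{L-1}(J^2-{\bf S}_j\cdot{\bf S}_{j+1})+J(2J-S_1^3-S_L^3)\geq0$.
\end{proof}

\subsection{A weighted bound on spectral subspaces}

For a background potential $W:\ML\to[0,\infty)$, let $Q_E=Q_E(L,W)$ be the spectral projection of $H_L+W$ onto $[0,E]$.

\begin{lemma}\label{lemma:agmon}
Let $K,n\in\N$ and $0\leq E<(K+1)(1-1/\Delta)$. Suppose that $r:\ML\to\N_0$ satisfies
\begin{itemize}
\item[(a)] $|r(\m)-r(\m')|\leq1$ whenever $\m\sim\m'$,
\item[(b)] $r(\m)\leq n$ whenever $V(\m)\leq K$.
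\end{itemize}
Then $\langle\psi,r\psi\rangle\leq n+C_0$ for every normalized $\psi\in\ran Q_E$, where $C_0$ depends only on $\Delta$, $K$ and $E$.
\end{lemma}

\begin{proof}
Choose $\theta\in(1,\Delta)$ with $E':=(K+1)(1-\theta/\Delta)>E$, and put $G:=\theta^{2(r-n)}$. Let $\lambda>0$ be the largest eigenvalue of $Q_EGQ_E$, with normalized eigenvector $\phi\in\ran Q_E$. Since $Q_EG\phi=\lambda\phi$ and $(H_L+W)\phi\in\ran Q_E$, we have
\begin{equation}\label{eq:upper}
\langle G\phi,(H_L+W)\phi\rangle=\lambda\langle\phi,(H_L+W)\phi\rangle\leq\lambda E\:.
\end{equation}
Let $f:=G^{1/2}|\phi|$, so that $\|f\|^2=\lambda$. By (a) and Proposition \ref{prop:relative},
\begin{equation}\label{eq:hopping}
|\langle G\phi,A\phi\rangle|\leq\sum_{\m,\m'}\theta^{r(\m)-r(\m')}A(\m,\m')f(\m)f(\m')\leq\theta\langle f,Af\rangle\leq2\theta\langle f,Vf\rangle\:.
\end{equation}
By (b), we have $f\leq|\phi|$ on $\{V\leq K\}$, so this set contributes at most $1$ to $\|f\|^2$. Everywhere else, $V\geq K+1$. Thus \eqref{eq:upper}, \eqref{eq:hopping} and $W\geq0$ give
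\[
\lambda E\geq\Big(1-\frac\theta\Delta\Big)\langle f,Vf\rangle\geq E'(\lambda-1)\:,
\]
that is, $\lambda\leq E'/(E'-E)$. For every normalized $\psi\in\ran Q_E$, Jensen's inequality now yields
\[
\theta^{2(\langle\psi,r\psi\rangle-n)}\leq\langle\psi,G\psi\rangle\leq\lambda\leq\frac{E'}{E'-E}\:.
\]
The claim follows by taking logarithms.
\end{proof}

\subsection{Entanglement entropy and Schmidt rank}

Let $1\leq\ell<L$. We view $\psi\in\ell^2(\ML)$ as a matrix, with rows indexed by $(\m(1),\dots,\m(\ell))$ and columns indexed by $(\m(\ell+1),\dots,\m(L))$. Its rank is the \emph{Schmidt rank} of $\psi$. If $\|\psi\|=1$, its squared singular values $\lambda_1\geq\lambda_2\geq\cdots$ are the eigenvalues of the reduction $\rho_1$ of $\rho_\psi=|\psi\rangle\langle\psi|$ to the first $\ell$ sites, and the EE is
\begin{equation}
\EE(\rho_\psi)=-\Tr(\rho_1\log\rho_1)=-\sum_i\lambda_i\log\lambda_i\:.
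\end{equation}
We use two textbook facts. The Eckart--Young theorem \cite{EY} states that $\sum_{i>N}\lambda_i\leq\|\psi-\chi\|^2$ for every $\chi$ of rank at most $N$. Gibbs' inequality, which is a consequence of the concavity of the logarithm, states that $\EE(\rho_\psi)\leq-\sum_i\lambda_i\log p_i$ whenever $p_i>0$ and $\sum_ip_i\leq1$.

\begin{lemma}\label{lemma:entropy}
Let $r:\ML\to\N_0$, $M\geq1$ and $c>1$. Suppose that for each $R\in\N_0$, every vector supported in $\{r\leq R\}$ has Schmidt rank at most $Mc^{R+1}$. Then every normalized $\psi\in\ell^2(\ML)$ satisfies
\begin{equation}\label{eq:entropy}
\EE(\rho_\psi)\leq\log M+\big(1+\langle\psi,r\psi\rangle\big)\log(2c)\:.
\end{equation}
\end{lemma}

\begin{proof}
Let $R_i$ be the least $R\in\N_0$ with $i\leq Mc^{R+1}$. The Eckart--Young theorem with $\chi=1_{\{r\leq R\}}\psi$ gives
\[
\sum_{i:\,R_i>R}\lambda_i\leq\sum_{\m:\,r(\m)>R}|\psi(\m)|^2\:.
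\]
Summing over $R\in\N_0$, we get $\sum_i\lambda_iR_i\leq\langle\psi,r\psi\rangle$. At most $Mc^{R+1}$ indices have $R_i=R$, so the numbers $p_i:=M^{-1}(2c)^{-R_i-1}$ satisfy $\sum_ip_i\leq\sum_{R\geq0}2^{-R-1}=1$. Gibbs' inequality gives \eqref{eq:entropy}.
\end{proof}

\section{Proof of the entanglement bound}\label{sec:3}

Throughout this section, $K\geq2J$ is an integer and
\begin{equation}\label{eq:n}
n:=\left\lfloor\frac K{\min\{2J,2J^2\}}\right\rfloor=\begin{cases}2K&\mbox{if}\quad J=1/2\:,\\ \lfloor K/(2J)\rfloor&\mbox{if}\quad J\geq1\:.\end{cases}
\end{equation}
Note that $1\leq n\leq K/J<2n+2$.

\subsection{Covering radius and potential}

\begin{defn}\label{def:radius}
Label the edge between the sites $j$ and $j+1$ by $j\in\{0,\dots,L\}$. It is \emph{inactive} in $\m$ if $\m(j)=\m(j+1)\in\{0,2J\}$, and \emph{active} otherwise. Let $D(\m)$ be the set of active edges. The \emph{covering radius} $r(\m)$ is the least $R\in\N_0$ such that
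\[
D(\m)\subset\bigcup_{i=1}^n[x_i-R,x_i+R]\quad\mbox{for some}\quad x_1,\dots,x_n\in\Z\:.
\]
\end{defn}

\begin{lemma}\label{lemma:radius}
The covering radius satisfies conditions {\rm(a)} and {\rm(b)} of Lemma \ref{lemma:agmon}.
\end{lemma}

\begin{proof}
(a) Suppose that $\m'$ arises from $\m$ by a hop across the edge $j$. The two sites involved are neither both empty nor both full, so $j\in D(\m)$. Moreover, $D(\m')\subset D(\m)\cup\{j-1,j+1\}$. Hence $r(\m')\leq r(\m)+1$, and (a) follows by symmetry.

(b) By \eqref{eq:V}, we have $v(a,b)=v(b,a)\geq\frac12\big((2J-b)+b\big)=J$ if $0<a<2J$, and $v(0,2J)=2J^2\geq J$. So each active edge contributes at least $J$ to $V(\m)$. Split $D(\m)$ into maximal runs of consecutive edges. A run of two or more edges contributes at least $2J$. A run of one edge joins an empty site to a full one, and so contributes $2J^2$. If $V(\m)\leq K$, there are therefore at most $n$ runs, each with at most $K/J<2n+2$ edges. Each run fits into an interval $[x-n,x+n]$, so $r(\m)\leq n$.
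\end{proof}

\subsection{Counting rows and columns}

\begin{lemma}\label{lemma:rank}
Let $q:=2J+1$ and $R\in\N_0$. Every vector supported in $\{r\leq R\}$ has Schmidt rank at most $\ell^{n-1}q^{2n(R+1)}$.
\end{lemma}

\begin{proof}
Let $r(\m)\leq R$, and cover $D(\m)$ by $n$ intervals of radius $R$. Recall that $\m(0)=\m(L+1)=0$ and that $\m$ does not change across inactive edges.

If there is no active edge $j>\ell+2R$, then $\m$ vanishes to the right of the site $\ell+2R$. These configurations lie in at most $q^{2R}$ columns.

If there is such an edge, an interval covering it misses $I:=\{0,\dots,\ell-1\}$. The other $n-1$ intervals then cover $D(\m)\cap I$, and they still do so after each center is moved to the nearest point of $I$. The row $(\m(1),\dots,\m(\ell))$ is determined by these $n-1$ centers and by the values $\m(j+1)$ for the covered edges $j\in I$. These configurations thus lie in at most $\ell^{n-1}q^{(n-1)(2R+1)}$ rows.

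A matrix supported in the union of $s$ columns and $t$ rows has rank at most $s+t$. In our case, the rank is at most $q^{2R}+\ell^{n-1}q^{(n-1)(2R+1)}\leq\ell^{n-1}q^{2n(R+1)}$.
\end{proof}

The separate count of columns plays the role of the rank-one term which is split off in \cite{BW18,FO}.

\subsection{The main result}

The second statement below is the main theorem of \cite{FO}.

\begin{thm}\label{thm:main}
Let $\Delta>1$, let $K\geq2J$ be an integer, and let $0\leq E<(K+1)(1-1/\Delta)$. With $n$ as in \eqref{eq:n}, there is a constant $C=C(J,\Delta,K,E)$ such that
\begin{equation}\label{eq:main}
\EE(\rho_\psi)\leq(n-1)\log\ell+C
\end{equation}
for all $1\leq\ell<L$, all $W:\ML\to[0,\infty)$ and all normalized $\psi\in\ran Q_E(L,W)$.

In particular, if $\Delta>2J$, $K\geq4J^2$ and $E=(1-2J/\Delta)(K+1-\delta)$ with $\delta>0$, then
\begin{equation}\label{eq:FO}
\limsup_{\ell\to\infty}\:\limsup_{L\to\infty}\:\frac{\sup_W\sup_\psi\EE(\rho_\psi)}{\log\ell}\leq2\lfloor K/J\rfloor-2\:,
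\end{equation}
with $W$ and $\psi$ ranging over the same sets.
\end{thm}

\begin{proof}
Let $r$ be the covering radius. Lemmas \ref{lemma:agmon} and \ref{lemma:radius} give $\langle\psi,r\psi\rangle\leq n+C_0$. By Lemma \ref{lemma:rank}, we may apply Lemma \ref{lemma:entropy} with $M=\ell^{n-1}$ and $c=q^{2n}$. This proves \eqref{eq:main} with $C=(1+n+C_0)\log(2q^{2n})$.

For the second statement we may assume $E\geq0$, since otherwise there are no states to consider. Then $E<(K+1)(1-1/\Delta)$ and $K\geq4J^2\geq2J$, so \eqref{eq:main} applies. Finally, $n-1\leq\lfloor K/J\rfloor-1\leq2\lfloor K/J\rfloor-2$.
\end{proof}

\begin{remark}
For $J=1/2$, the prefactor in \eqref{eq:main} is $2K-1$. This is the value obtained in \cite{ARFS}, where the boundary field is slightly weaker. The loss of a factor of two which is noted in \cite{FO} therefore does not occur here.
\end{remark}

\begin{remark}\label{rem:gibbs}
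For comparison, here is what the thermal approach gives. Let $N$ be the number of jumps in the sequence $\m(0),\dots,\m(\ell)$. On the first $\ell$ sites, the diagonal operator $\sigma=e^{-2J}\ell^{-N}$ has trace $e^{-2J}(1+2J/\ell)^\ell\leq1$. We have $N\leq V/J$, and Proposition \ref{prop:relative} gives $\langle\psi,V\psi\rangle\leq K+1$ for $\psi$ as in Theorem \ref{thm:main}. By positivity of the relative entropy,
\[
\EE(\rho_\psi)\leq-\Tr(\rho_1\log\sigma)\leq\frac{K+1}J\log\ell+2J\:.
\]
This is weaker than \eqref{eq:main}, but it already implies \eqref{eq:FO} for $K\geq\max\{2,4J^2\}$, since then $(K+1)/J\leq\lfloor K/J\rfloor+2$ and $\lfloor K/J\rfloor\geq4$. In the remaining droplet case $J=1/2$, $K=1$, it gives the prefactor $4$, whereas \eqref{eq:FO} requires $2$.
\end{remark}

\appendix

\section{Optimality of the prefactor}\label{app:a}

\begin{prop}
Let $J\geq1$, $\Delta>1$ and $\gamma:=2J(1-1/\Delta)$. If $n\in\N$ and $n\gamma<E<(n+1)\gamma$, then the left-hand side of \eqref{eq:FO} equals $n-1$.
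\end{prop}

\begin{proof}
The upper bound is \eqref{eq:main} with $K=2J(n+1)-1$. For the lower bound, choose an integer $s\geq2$ with
\[
E_*:=2Jn\big(1-\Delta^{-1}\cos(\pi/s)\big)<E\:.
\]
Call the sets $\{(k-1)s+1,\dots,ks-1\}$, $1\leq k\leq L/s$, \emph{boxes}. Let $P$ be the projection onto the configurations which consist of $n$ particles in $n$ different boxes. On these configurations $V=2Jn$, and $A(\m,\m')=2J$ for any two adjacent ones. For a set $B$ of $n$ boxes, let $u_B$ be the normalized product state with one particle in each box of $B$ and no other particles, where the amplitude at the $x$-th site of a box is proportional to $\sin(\pi x/s)$. Then $PH_Lu_B=E_*u_B$.

Let $\ell\geq ns$. There are $M=\binom{\lfloor\ell/s\rfloor}{n-1}$ ways to select $n-1$ of the first $\lfloor\ell/s\rfloor$ boxes. If $L$ is large, we can add to each selection a box to the right of $\ell$, using a different box each time. Call the resulting sets $B_1,\dots,B_M$. Then $\psi:=M^{-1/2}\sum_iu_{B_i}$ is a Schmidt decomposition, so
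\[
\EE(\rho_\psi)=\log M=(n-1)\log\ell+O(1)\:.
\]
Now fix $\ell$ and $L$, and take $W=t(1-P)$ with $t>0$. The vector $\eta:=(H_L-E_*)\psi$ satisfies $P\eta=0$. Hence
\[
(H_L+W-E_*)(\psi-\eta/t)=-t^{-1}(H_L-E_*)\eta\longrightarrow0\quad\mbox{as}\quad t\to\infty\:.
\]
On $\ran(1-Q_E)$ we have $H_L+W-E_*\geq E-E_*>0$, and it follows that $Q_E\psi\to\psi$. Since the EE is continuous in finite dimensions, the double supremum in \eqref{eq:FO} is at least $\log M$.
\end{proof}

\end{document}
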